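# Sequential Pricing Without an Intermediary Benchmark: Tight Bounds for Many Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $m$ items to independent buyers, one buyer at a time, at posted item prices. Chawla, Christou, Dang, Huang, Kehne and Rezvan showed that for XOS and subadditive buyers this is within $O(\log^2 m)$ of the ex ante optimal buy-many revenue, against a lower bound of $\Omega(\log m)$. For the ex ante item-pricing revenue they placed the ratio between $\Omega(\sqrt{\log m})$ and $O(\log m)$.

We close both gaps for XOS buyers: the ratios are $\Theta(\log m)$ and $\Theta(\sqrt{\log m})$. For subadditive buyers, the second ratio is $\Theta(\log m)$ and the first is $O(\log m\log\log m)$. When item values are independent, the same method improves the guarantees of simple mechanisms against the optimal Bayesian mechanism. The factors $24$, $8$ and $70$ for unit-demand, additive and constrained-additive buyers become $3.18$, $4.25$ and $6$. The method is a many-buyer form of the benchmark-based prophet inequality of Jin and Lu.

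## 1. Introduction

There are $m$ items and $n$ buyers with independent random valuations. In a *sequential item pricing*, the buyers arrive in a given order. Each sees a price for every unsold item and buys a favorite set. Prices may depend on the buyer and on the unsold set. A *sequential tariff* may also charge an entry fee. These mechanisms are deterministic, dominant-strategy truthful and ex post individually rational. Let $\mathrm{Seq}$ be the best revenue of a sequential item pricing for the given order.

### 1.1 Arbitrary distributions

If a buyer's values are correlated across items, no simple mechanism approximates the unrestricted optimal revenue [BCKW]. The standard benchmark is then the revenue of *buy-many* menus, under which a buyer cannot gain by purchasing several times [CTT].

With many buyers one uses the ex ante relaxation [Ala, CRTT]. Each buyer is offered a random menu, and each item must be sold at most once in expectation. Write $\mathrm{EA_{BM}}$ for the optimal ex ante revenue from buy-many menus, and $\mathrm{EA_{IP}}$ for that from item pricings.

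The best previous bounds are from [CCD+], except that the $\Omega(\log m)$ bound already holds for one additive buyer [HN, CTT].

| Worst-case ratio | Valuations | Previously | This paper |
|---|---|---|---|
| $\mathrm{EA_{BM}}/\mathrm{Seq}$ | XOS | $\Omega(\log m)$, $O(\log^2m)$ | $\Theta(\log m)$ |
| $\mathrm{EA_{IP}}/\mathrm{Seq}$ | XOS | $\Omega(\sqrt{\log m})$, $O(\log m)$ | $\Theta(\sqrt{\log m})$ |
| $\mathrm{EA_{BM}}/\mathrm{Seq}$ | subadditive | $\Omega(\log m)$, $O(\log^2m)$ | $O(\log m\log\log m)$ |
| $\mathrm{EA_{IP}}/\mathrm{Seq}$ | subadditive | $\Omega(\sqrt{\log m})$, $O(\log m)$ | $\Theta(\log m)$ |

**Theorem 1.** For every arrival order:

- (a) For XOS buyers, $\mathrm{EA_{BM}}\le(12\ln m+14)\,\mathrm{Seq}$.
- (b) For XOS buyers, $\mathrm{EA_{IP}}\le(8\sqrt{\ln m+2}+8)\,\mathrm{Seq}$.
- (c) For subadditive buyers, $\mathrm{EA_{BM}}\le O(\log m\log\log m)\,\mathrm{Seq}$.
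- (d) For every $m=2^{6K}$ with integer $K\ge1$, there are i.i.d. subadditive buyers with $\mathrm{EA_{IP}}\ge\frac{\log_2m}{72}\,\mathrm{Seq}>0$.

### 1.2 Independent item values

If all item values are independent, the benchmark is $\mathrm{OPT}$, the best revenue of a randomized, Bayesian incentive compatible, interim individually rational mechanism. To my knowledge, the best published factors for simple mechanisms with many buyers are these.

- **Unit-demand buyers:** $24$ [CDW], improving on [CMS]. Inserting the matching prophet inequality of [GW] into that proof gives $12$. The factors $6.75$ [CHMS] and $4$ [Ala] are against the weaker, deterministic optimum.
- **Additive buyers:** $8$ [CDW].
- **Constrained-additive buyers,** including matroid-rank buyers: $70$ [CZ].

The recent factors $3$ for unit-demand [JL] and $1+\pi^2/6$ for additive [Hua] concern a single buyer.

**Theorem 2.** Suppose that all item values are independent.

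- (a) For unit-demand buyers and every order, $\mathrm{OPT}\le(2+\pi^2/6)\,\mathrm{Seq}$. For one buyer the factor is $1+\pi^2/6$.
- (b) For constrained-additive buyers and every order, some sequential tariff earns at least $\mathrm{OPT}/6$.
- (c) For additive buyers and every order, some sequential tariff earns at least $\mathrm{OPT}/4.25$.
- (d) For unit-demand buyers, some order has $\mathrm{OPT}\le3.18\,\mathrm{Seq}$.
- (e) For unit-demand buyers, there are fixed prices $p_{ij}$, independent of the unsold set, that earn at least $\mathrm{OPT}/4$ in every fixed order.

### 1.3 The idea

Before Jin and Lu [JL], the factor for one unit-demand buyer was $4=2\cdot2$. It came from two tight steps, with Myerson's auction as an intermediary. Jin and Lu removed the intermediary and ran the prophet threshold argument directly against the benchmark. Their proof ends with an inequality of the form
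$$\text{benchmark}\le T+2\cdot(\text{revenue in excess of the threshold }T).$$
The threshold is counted only once, which gives the factor $3$.

The $O(\log^2m)$ bound has the same two-step form, with $\mathrm{EA_{IP}}$ as the intermediary. By Theorem 1(d), both steps are tight for subadditive buyers. We bypass the intermediary in the same way. We replace $T$ by a vector $b$ of item costs and compare the *profit above cost* directly with the benchmark, counting the cost only once. Lemma 2 turns any such inequality into a sequential mechanism.

### 1.4 What is not proved

A factor $\log\log m$ remains in Theorem 1(c). It comes from the argument of [DKL], and removing it is open even for welfare under item prices [MNP+]. The constants in Theorem 2 are not claimed to be tight. Our tariffs use personalized, adaptive prices, so they differ from the simple mechanisms in [CDW, CZ]. We make no claim about running time.

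## 2. From profit inequalities to mechanisms

Valuations are monotone and satisfy $v(\emptyset)=0$. A valuation is *subadditive* if $v(T\cup T')\le v(T)+v(T')$. It is *XOS* if it is a maximum of nonnegative additive functions. All distributions have finite support, and no bound depends on the support size. As usual, the seller specifies how ties are broken. For a vector $p$, write $p(T)=\sum_{j\in T}p_j$.

Fix a class of offers, either item pricings or tariffs. An *offer on $S$* consists of nonnegative prices on $S$, a nonnegative entry fee if allowed, and a utility-maximizing choice for each type. The buyer may always leave and pay nothing. A sufficiently high price withdraws an item.

For $b\in\mathbb R_+^m$, let $\Pi_i(S,b)\ge0$ be the best expected profit from buyer $i$ over offers on $S$. Here profit is the payment minus $b(T)$, where $T$ is the set sold.

There are finitely many assignments of choices to types. For each one, the supporting prices and fees form a polyhedron on which revenue is linear and bounded. We keep one revenue-maximizing offer per assignment, so finitely many offers suffice.

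**Lemma 1.** Let $S$ be a random set independent of $v_i$, and let $y\in\mathbb R^m_+$ and $\rho\in\mathbb R$. Suppose that
$$\mathbb E\,\Pi_i(S,b)\ge\rho-b\cdot y\qquad\text{for all }b\ge0.$$
Then the seller can choose a random offer for each realization of $S$ so that, overall, the expected revenue is at least $\rho$ and each item $j$ is sold with probability at most $y_j$.

*Proof.* Maximizing expected revenue subject to these sale probabilities is a finite linear program. It is feasible, because the seller may sell nothing. By strong duality its value is $\min_{b\ge0}\,[\,b\cdot y+\mathbb E\,\Pi_i(S,b)\,]\ge\rho$. ∎

Call a random set $S$ *$\varepsilon$-thinned* if $\Pr[j\notin S]\le\varepsilon$ for all $j$. Its coordinates may be correlated with each other. It is always drawn independently of the current buyer's type and of any benchmark solution.

**Lemma 2.** Let $y_1,\dots,y_n\in\mathbb R^m_+$ satisfy $\sum_iy_{ij}\le\varepsilon$ for all $j$. Suppose that
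$$\mathbb E\,\Pi_i(S,b)\ge\rho_i-b\cdot y_i$$
for every $i$, every $\varepsilon$-thinned $S$ and every $b\ge0$. Then, for every order, some deterministic sequential mechanism earns at least $\sum_i\rho_i$.

*Proof.* Construct the offers in arrival order. Suppose that each earlier buyer $k$ buys item $j$ with probability at most $y_{kj}$. Then the set left for buyer $i$ is $\varepsilon$-thinned. Lemma 1 gives offers that earn at least $\rho_i$ and sell $j$ with probability at most $y_{ij}$, which continues the induction. Finally, fix the best outcome of the seller's coins. ∎

The ex ante reduction is due to Alaei [Ala]. Item costs appear as Lagrange multipliers in [CRTT], and Lee and Singla [LS] use duality to pass from prophet inequalities to contention resolution. Our work lies in proving the profit inequalities.

## 3. Arbitrary distributions: proof of Theorem 1

In this section, offers are item pricings and valuations are subadditive. Put $A=\mathrm{Seq}$. If $A=0$, then all singleton values vanish, and hence all values vanish. So assume $A>0$, and put
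$$H=8mA,\qquad L=\ln(8m^2)>2.$$
Call a type $v$ *low* if $v(\{j\})\le H$ for all $j$, and *high* otherwise.

A *menu* is a collection of priced lotteries over sets, including the empty set for free. The only property of buy-many menus that we use is this: no type gains by adaptively buying several lotteries and keeping their union.

Fix any feasible ex ante solution. Buyer $i$ faces a random menu independent of $v_i$, receives a random set $T_i$, and pays the price $P_i$ of the chosen lottery. The probabilities $x_{ij}=\Pr[j\in T_i]$ satisfy $\sum_ix_{ij}\le1$. We must bound $\sum_i\mathbb EP_i$.

### 3.1 Scaling prices

The two tools in this subsection are from [CTT]. Let
$$u_S(v,p)=\max_{T\subseteq S}\,[v(T)-p(T)],\qquad u=u_{[m]}.$$
Take $b,d\ge0$, and let $D_t$ be a demanded subset of $S$ at prices $b+td$. The function $t\mapsto u_S(v,b+td)$ is piecewise linear, with slope $-d(D_t)$ away from its breakpoints. Hence, for $0<t_0<t_1$,
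$$u_S(v,b+t_0d)-u_S(v,b+t_1d)=\int_{t_0}^{t_1}t\,d(D_t)\,\frac{\mathrm dt}{t}.\tag{1}$$
Since $t\,d(D_t)$ is the profit at costs $b$, we obtain
$$\ln(t_1/t_0)\,\Pi_i(S,b)\ge\mathbb E\big[u_S(v_i,b+t_0d)-u_S(v_i,b+t_1d)\big].\tag{2}$$
The expression inside the expectation is nonnegative for every type. We may therefore discard any types we wish.

**Lemma 3.** Let $k=1$ for an item pricing and $k=m$ for a buy-many menu. For each such menu there is a vector $d\ge0$ such that every type $v$, paying $P$, satisfies
$$u(v,d/(2k))-u(v,d)\ge P/2.$$

*Proof.* For an item pricing, let $d$ be its prices.

For a buy-many menu, consider the lotteries that some type chooses and that contain $j$ with positive probability. Let $d_j$ be the least ratio of price to that probability. If there is no such lottery, let $d_j$ exceed all values.

By buying the minimizing lottery repeatedly, the buyer obtains $j$ at expected cost $d_j$. So the utility $U$ from the menu is at least $u(v,d)$. The chosen lottery $T$ satisfies $d_j\Pr[j\in T]\le P$ for all $j$, and so $\mathbb E\,d(T)\le mP$. Therefore
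$$u(v,d/(2m))\ge\mathbb E\,v(T)-P/2=U+P/2.\qquad∎$$

### 3.2 High types

As in [CCD+], we use the fact that very high prices create little competition.

**Lemma 4.** With $k$ as in Lemma 3,
$$\sum_i\mathbb E[P_i\mathbf 1\{v_i\text{ high}\}]\le(2+8\ln(2k))A.$$

*Proof.* Let $p_1,\dots,p_n$ be price vectors with all entries at least $2A$. Let $R_i(p_i)$ be the revenue from buyer $i$ when all items are available. We claim that
$$\sum_iR_i(p_i)\le2A.\tag{3}$$
Run these prices sequentially. Any sale earns at least $2A$, and the expected revenue is at most $A$. So nothing is sold with probability at least $1/2$. Each buyer therefore sees all items with probability at least $1/2$, independently of their own type. This gives $A\ge\frac12\sum_iR_i(p_i)$, which is (3).

First apply (3) to the uniform price $H$. Every high type buys something, so $H\sum_i\Pr[v_i\text{ high}]\le2A$. Thus high types with $P_i\le H$ contribute at most $2A$.

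Next, fix the menus, and let $d_i$ be given by Lemma 3. Apply (3) to the prices $2A\mathbf 1+td_i$, and integrate against $\mathrm dt/t$ over $[1/(2k),1]$. By (1),
$$\sum_i\mathbb E\big[u(v_i,2A\mathbf 1+d_i/(2k))-u(v_i,2A\mathbf 1+d_i)\big]\le2A\ln(2k).$$
Each difference is nonnegative. By Lemma 3, it is also at least $P_i/2-2mA$, which exceeds $P_i/4$ when $P_i>H$. Averaging over the menus, payments above $H$ contribute at most $8A\ln(2k)$. ∎

### 3.3 Low types

We compare $A$ with the entire welfare of the low types. No ex ante item pricing appears in between.

For $q\in[0,1]$, let $f(q)$ be the maximum of $\sum_i\mathbb E\,v_i(B_i)$ over random sets $B_i$, jointly distributed with $v_i$, subject to two conditions:

- $B_i=\emptyset$ whenever $v_i$ is high;
- $\sum_i\Pr[j\in B_i]\le q$ for all $j$.

If $v$ is XOS and $S$ is $\varepsilon$-thinned, then the additive function supporting $v$ at $B$ shows that
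$$\mathbb E_S\,v(B\cap S)\ge(1-\varepsilon)v(B).\tag{4}$$

**Lemma 5.** For XOS buyers, $f(1)\le2(L+1)A$. For subadditive buyers,
$$f(1)\le\big((L+1)\lceil\log_2\log_2(16m^2)\rceil+1\big)A.$$

*Proof.* Let the sets $B_i$ attain $f(q)$, and put $z_{ij}=\Pr[j\in B_i]$. Apply (2) with $d=\mathbf 1$, $t_0=A/m$ and $t_1=H$. By subadditivity, a low type has zero utility at prices $b+H\mathbf 1$. At the lower prices it can buy $B_i\cap S$. Hence
$$L\,\Pi_i(S,b)\ge\mathbb E\,v_i(B_i\cap S)-\frac Am\sum_jz_{ij}-b\cdot z_i.$$
Apply Lemma 2 with $y_i=z_i/L$ and $\varepsilon=q/L$. Since $\sum_{i,j}z_{ij}\le m$, it gives
$$(L+1)A\ge\sum_i\ \min_{S_i}\ \mathbb E\,v_i(B_i\cap S_i),\tag{5}$$
where each minimum is over $(q/L)$-thinned random sets.

For XOS buyers, take $q=1$. By (4), the right side of (5) is at least $(1-1/L)f(1)\ge f(1)/2$.

For subadditive buyers we telescope as in [DKL]. We have
$$v_i(B_i\cap S_i)\ge v_i(B_i)-v_i(B_i\setminus S_i).$$
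By independence, the sets $B_i\setminus S_i$ are feasible for $f(q^2/L)$. So (5) gives
$$f(q)-f(q^2/L)\le(L+1)A.$$
Start at $q_0=1$ and put $q_{h+1}=q_h^2/L$, so that $q_h\le2^{1-2^h}$. For $h=\lceil\log_2\log_2(16m^2)\rceil$ we have $q_h\le1/(8m^2)$. Then subadditivity gives $f(q_h)\le q_hmH\le A$. Summing the $h$ differences completes the proof. ∎

**Proof of Theorem 1(a) and (c).** By individual rationality, the low types pay at most $f(1)$ in total. With Lemma 4,
$$\mathrm{EA_{BM}}\le f(1)+(2+8\ln(2m))A.$$
Lemma 5 now gives (c). For XOS buyers it gives the factor $2L+4+8\ln(2m)\le12\ln m+14$. ∎

### 3.4 The square-root bound

**Proof of Theorem 1(b).** The menus are now random item pricings $p_i$, and $P_i=p_i(T_i)$. Put $\varepsilon=(2L+2)^{-1/2}$.

For each realization of $p_i$, apply (2) with $d=p_i$, $t_0=1/2$ and $t_1=1$. The two utilities satisfy
$$u_S(v_i,b+p_i/2)\ge v_i(T_i\cap S)-b(T_i)-P_i/2,$$
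$$u_S(v_i,b+p_i)\le u(v_i,p_i)=v_i(T_i)-P_i.$$
Discard the high types, and average over $p_i$ and an $\varepsilon$-thinned $S$. By (4),
$$(\ln2)\,\mathbb E\,\Pi_i(S,b)\ge\mathbb E\big[(P_i/2-\varepsilon v_i(T_i))\mathbf 1\{v_i\text{ low}\}\big]-b\cdot x_i.$$
Since $\Pi_i\ge0$ and $\varepsilon\ln2\le1$, the quantity $\mathbb E\,\Pi_i(S,b)$ is at least $\varepsilon$ times the right side. Lemma 2 therefore applies with $y_i=\varepsilon x_i$.

Let $R$ be the total expected payment of the low types. Lemmas 2 and 5 give
$$A\ge\varepsilon R/2-\varepsilon^2f(1)\ge\varepsilon R/2-A.$$
Thus $R\le4A/\varepsilon\le8\sqrt{\ln m+2}\,A$. By Lemma 4 with $k=1$, the high types pay at most $(2+8\ln2)A<8A$. ∎

### 3.5 The lower bound

**Proof of Theorem 1(d).** Let $m=2^{6K}$ and $n=\lfloor4^K/K\rfloor\ge2^K$. The buyers are i.i.d. For $k=1,\dots,K$, with probability $2^{-k}$ a buyer draws a uniformly random set $B$ of size $h=2^{4K+k}$, and has the valuation
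$$v(T)=\begin{cases}0&T=\emptyset,\\2h&T\supseteq B,\\h&\text{otherwise.}\end{cases}$$
With the remaining probability, $v=0$; we then put $h=0$. These valuations are subadditive, because the values of nonempty sets are within a factor of two of each other.

*The ex ante revenue.* At the uniform price $1/2$, each nonzero type buys exactly $B$. A buyer takes $K2^{4K}$ items in expectation. By symmetry, each item is sold $nK2^{4K}/m\le1$ times in expectation. Hence
$$\mathrm{EA_{IP}}\ge nK2^{4K}/2.$$

*The sequential revenue.* The zero type pays nothing. Call a purchase by a nonzero type *complete* if it contains $B$.

A nonempty incomplete purchase is worth the same as any single item. Its total price therefore equals the lowest available item price $p$, and $p\le h$. Such purchases earn at most $\max_pp\Pr[h\ge p]\le2\cdot2^{4K}$ per buyer.

After the first complete purchase, at least $2^{4K}$ items are gone. A later buyer's set avoids them with probability at most
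$$(1-2^{-2K})^{2^{4K}}\le e^{-4^K}.$$
So the expected number of complete purchases is at most $1+ne^{-4^K}\le2$. Each pays at most $2\cdot2^{5K}$. Altogether,
$$\mathrm{Seq}\le2n2^{4K}+4\cdot2^{5K}\le6n2^{4K}.$$
The ratio is at least $K/12=(\log_2m)/72$. ∎

## 4. Independent item values: proof of Theorem 2

Now the values $v_{ij}\ge0$ are mutually independent. Buyer $i$ is *constrained additive*: for a fixed downward-closed family $\mathcal F_i$,
$$v_i(T)=\max_{T'\subseteq T,\ T'\in\mathcal F_i}\ \sum_{j\in T'}v_{ij}.$$
Unit-demand and additive buyers are special cases. We may assume that $\mathcal F_i$ contains all singletons, by giving value zero to any item that is never feasible.

Fix an optimal mechanism. Trim each allocation to a best feasible subset under the reported values. This preserves truthful utilities and cannot make a deviation more attractive. Let $\mathrm{Rev}_i$ be the revenue from buyer $i$, and let $x_{ij}$ be the probability that $i$ receives $j$. Then $\sum_ix_{ij}\le1$.

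### 4.1 The benchmark with costs

Fix a buyer $i$ and costs $b\ge0$, and drop the index $i$ where possible. The net values $w_j=v_j-b_j$ are independent and may be negative. For $\tau\ge0$, define
$$G=\mathrm{Rev}_i-b\cdot x_i,\qquad Z_S(w)=\max_{T\subseteq S,\ T\in\mathcal F}w(T),\qquad Z=Z_{[m]},$$
$$r_j(\tau)=\max_{p\ge\tau}\,(p-\tau)\Pr[w_j\ge p],\qquad r(\tau)=\sum_jr_j(\tau).$$
The *favorite* item maximizes $w_j$, with ties broken by index.

The next lemma is the benchmark of [CMS, CDW] in the threshold form of [JL]. The favorite is chosen according to net value.

**Lemma 6.** Let $\tau\ge0$. Obtain $\tilde w$ from $w$ by replacing the favorite coordinate $w_j$ with $\min(w_j,\tau)$. Then
$$G\le r(\tau)+\mathbb E\,Z(\tilde w).$$

*Proof.* Let $\xi(w)$ be the interim allocation probabilities, and let $U(w)\ge0$ be the interim utility. Then $G=\mathbb E[w\cdot\xi-U]$. Since $\xi$ is a mixture of feasible sets, $\tilde w\cdot\xi\le Z(\tilde w)$. Hence
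$$w\cdot\xi-U\le Z(\tilde w)+\sum_j\mathbf 1\{j\text{ favorite},\ w_j>\tau\}\big((w_j-\tau)\xi_j-U\big).$$

Fix $j$ and $w_{-j}$. The indicator equals one on an upper segment $z_1<\dots<z_k$ of the support of $w_j$. Let $a_h$ and $U_h$ be the values of $\xi_j$ and $U$ at $z_h$, and put $a_0=0$. Incentive compatibility gives
$$a_h\le a_{h+1},\qquad U_{h+1}\ge U_h+(z_{h+1}-z_h)a_h.$$
Together with $U_1\ge0$, summation by parts yields
$$(z_l-\tau)a_l-U_l\le\sum_{h\le l}(a_h-a_{h-1})(z_h-\tau).$$
So the conditional expectation of the $j$th term is at most
$$\sum_h(a_h-a_{h-1})(z_h-\tau)\Pr[w_j\ge z_h]\le r_j(\tau).\qquad∎$$

### 4.2 The profit inequality

**Proposition 7.** Let $S$ be $(1-s)$-thinned. Then $\mathbb E\,\Pi_i(S,b)\ge(s/\alpha)\,G$ in each of the following cases.

| Buyer | Offers | $s$ | $\alpha$ |
|---|---|---|---|
| unit-demand | item pricings | any $s\in(0,1]$ | $1+\pi^2/6$ |
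| constrained additive | tariffs | $5/6$ | $5$ |
| additive | tariffs | $13/17$ | $13/4$ |

**Proof of Theorem 2(a)–(c), given the proposition.** In each row take $s=\alpha/(1+\alpha)$. Then $\varepsilon=1-s$ equals $s/\alpha$. Lemma 2, with $y_i=\varepsilon x_i$ and $\rho_i=\varepsilon\,\mathrm{Rev}_i$, gives revenue at least $\mathrm{OPT}/(1+\alpha)$. For a single unit-demand buyer, take $s=1$ and $b=0$. ∎

**Proof of Proposition 7.** We may divide all values and costs by any number greater than $\mathbb E\,\Pi_i(S,b)/s$. It therefore suffices to assume
$$\mathbb E\,\Pi_i(S,b)<s\tag{6}$$
and to prove $G\le\alpha$.

*Step 1: $r(1)\le1$.* Let $p_j\ge1$ attain $r_j(1)$, and post the prices $b_j+p_j$, with ties broken toward buying. Call $j$ *acceptable* if $w_j\ge p_j$. Let $Q$ be the probability that no item of $[m]$ is acceptable.

Suppose that some item is acceptable. The first acceptable item $j$ lies in $S$ with probability at least $s$. In that case the profit is at least $1$, and it equals $p_j$ if $j$ is the only acceptable item. By independence, the expected profit is at least
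$$s\big(1-Q+Q\,r(1)\big).$$
With (6), this forces $r(1)<1$.

*Step 2: tail bounds.* Let $N(t)=|\{j:w_j>t\}|$. Fix $t>1$, and put $\eta=\Pr[N(t)\ge1]$. The prices $b_j+t$ give expected profit at least $st\eta$, so $\eta\le1/t$.

With $g_j=\Pr[w_j>t]$, we have $1-\eta=\prod_j(1-g_j)$. The inequalities $g\le-\ln(1-g)\le g/(1-g)$ give
$$\mathbb EN(t)\le-\ln(1-\eta),\qquad\Pr[N(t)=1]\ge-(1-\eta)\ln(1-\eta).$$
Expanding in powers of $\eta$ and using $\eta\le1/t$,
$$\mathbb E(N(t)-1)^+\le\sum_{k\ge2}\frac{t^{-k}}k,\qquad\Pr[N(t)\ge2]\le\sum_{k\ge2}\frac{t^{-k}}{k(k-1)}.$$
Integration gives
$$\int_1^\infty\mathbb E(N(t)-1)^+\,\mathrm dt\le1,\qquad\int_1^\infty\Pr[N(t)\ge2]\,\mathrm dt\le\frac{\pi^2}6-1.\tag{7}$$
The second estimate is the order-statistic bound of [JLTX]. The same integral occurs in [Hua].

*Step 3: unit-demand buyers.* Use Lemma 6 with $\tau=1$. Here $Z(\tilde w)$ is at most the larger of $1$ and the second-largest net value. That is,
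$$Z(\tilde w)\le1+\int_1^\infty\mathbf 1\{N(t)\ge2\}\,\mathrm dt.$$
Step 1 and (7) give $G\le1+\pi^2/6$.

*Step 4: entry fees.* For the remaining two cases, define
$$E_k(z)=\int_1^\infty e^{-zt}t^{-k}\,\mathrm dt,\qquad\ell(z)=-\ln E_2(z).$$
The function $E_2$ is the Laplace transform of a variable $X\ge1$ with $\Pr[X\ge t]=1/t$. So $\ell$ is increasing and concave, and $\ell(0)=0$. We use the standard values
$$E_1(1)>0.2193,\qquad E_2(1/2)>0.3266,\qquad E_2(3/4)>0.2171.$$
They give $\ell(1/2)<1.12$ and $\ell(3/4)<1.53$.

For fixed $S$, item prices $b$ with entry fee $t$ earn profit $t\Pr[Z_S\ge t]$. Thus $Z_S$ is stochastically dominated by $\Pi_i(S,b)\,X$. By Jensen's inequality and (6), for every $\lambda>0$,
$$\mathbb E_S\big[-\ln\mathbb E_w\,e^{-\lambda Z_S}\big]\le\mathbb E_S\,\ell\big(\lambda\Pi_i(S,b)\big)\le\ell(\lambda s).\tag{8}$$

*Step 5: constrained-additive buyers.* Let $Y_S=Z_S(\min(w,1))$, with the minimum taken coordinatewise. With $\tau=1$,
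$$Z(\tilde w)\le Y_{[m]}+\int_1^\infty(N(t)-1)^+\,\mathrm dt.$$
Lemma 6, Step 1 and (7) therefore give $G\le2+\mathbb EY_{[m]}$.

We use the following inequality for self-bounding functions [BLM, Theorem 6.12]. Let $Y\ge0$ be a function of independent variables. Suppose there are functions $Y^{(j)}$, not depending on the $j$th variable, with $0\le Y-Y^{(j)}\le1$ and $\sum_j(Y-Y^{(j)})\le Y$. Then, for $\lambda>0$,
$$-\ln\mathbb Ee^{-\lambda Y}\ge(1-e^{-\lambda})\,\mathbb EY.$$

For fixed $S$, these conditions hold with $Y=Y_S$ and $Y^{(j)}=Y_{S\setminus\{j\}}$. Indeed, all terms in an optimal set lie in $[0,1]$, and deleting $j$ loses at most its own term. Intersecting an optimal set for $[m]$ with $S$ also shows that $\mathbb E_SY_S\ge sY_{[m]}$. Since $Y_S\le Z_S$, inequality (8) yields
$$s(1-e^{-\lambda})\,\mathbb EY_{[m]}\le\ell(\lambda s).$$
Take $s=5/6$ and $\lambda=3/5$. Then $\mathbb EY_{[m]}\le1.12/0.375<3$, so $G\le5$.

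*Step 6: additive buyers.* Lemma 6 with $\tau=0$ gives
$$G\le r(0)+\int_0^\infty\mathbb E(N(t)-1)^+\,\mathrm dt.$$
Pricing the items separately earns profit $\sum_{j\in S}r_j(0)$, so $r(0)\le1$ by (6). It follows that $\Lambda(t)=\mathbb EN(t)\le1/t$ for all $t>0$.

Let $\psi(z)=z-1+e^{-z}$, which is convex with $\psi(0)=0$. Since $\Pr[N(t)=0]\le e^{-\Lambda(t)}$,
$$\mathbb E(N(t)-1)^+\le\psi(\Lambda(t))\le\Lambda(t)\,t\,\psi(1/t)=\Lambda(t)\big(e^{-t}+\delta(t)\big),$$
where $\delta(t)=1-e^{-t}-t(1-e^{-1/t})$. We bound the two parts separately.

First, independence and $-\ln z\ge1-z$ give
$$-\ln\mathbb E_w\,e^{-Z_S}\ge\sum_{j\in S}\mathbb E\big[1-e^{-w_j^+}\big]=\sum_{j\in S}\int_0^\infty e^{-t}\Pr[w_j>t]\,\mathrm dt.$$
Average over $S$ and use (8). Since $\ell(z)/z$ is nonincreasing and $s>3/4$,
$$\int_0^\infty e^{-t}\Lambda(t)\,\mathrm dt\le\frac{\ell(s)}s\le\frac{\ell(3/4)}{3/4}<2.04.$$

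Second, for $0<t\le1$ we have
$$\frac{1-e^{-t}}t\le1-\frac te\le1-e^{-1/t}.$$
The left inequality bounds a convex function by its chord. The right one is $e^{y-1}\ge y$ at $y=1/t$. So $\delta\le0$ on $(0,1]$. Since $\delta(t)=-t\,\delta(1/t)$, also $\delta\ge0$ on $[1,\infty)$. Therefore
$$\int_0^\infty\Lambda(t)\delta(t)\,\mathrm dt\le\int_1^\infty\frac{\delta(t)}t\,\mathrm dt=\sum_{k\ge2}\frac{(-1)^k}{k!\,(k-1)}-E_1(1)<0.4288-0.2193<0.21.$$
Altogether, $G\le1+2.04+0.21=13/4$. ∎

### 4.3 Choosing the order

**Proof of Theorem 2(d).** Let $\alpha=1+\pi^2/6$. Apply Proposition 7 with $s=1$, followed by Lemma 1. Each buyer $i$ then has a random item pricing on $[m]$ with revenue at least $\mathrm{Rev}_i/\alpha$ and sale probabilities $y_{ij}\le x_{ij}/\alpha$. We may assume that each type buys at most one item. Let $\rho_{ij}$ be the expected revenue from item $j$.

Fix a set $S$, costs $b$, and a vector $\theta\in[0,1]^m$. For each realized price vector $p$, offer only those $j\in S$ with $p_j\ge b_j$. A unit-demand type that bought such an item still buys it, and no sale makes a loss. Hence
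$$\Pi_i(S,b)\ge\sum_{j\in S}(\rho_{ij}-b_jy_{ij})^+\ge\sum_{j\in S}\theta_j(\rho_{ij}-b_jy_{ij}).$$
By Lemma 1, some random pricing on $S$ earns at least $\sum_{j\in S}\theta_j\rho_{ij}$ and sells $j$ with probability at most $\theta_jy_{ij}$.

We now use the attenuation of [LS]. Give the buyers independent uniform arrival times $t_i\in[0,1]$, and use $\theta_j=e^{-t_iy_{ij}}$ for buyer $i$. Given all the times, item $j$ is available to $i$ with probability at least
$$\prod_{k:\,t_k<t_i}\big(1-y_{kj}e^{-t_ky_{kj}}\big).$$
The average of this product over the other buyers' times is $\prod_{k\ne i}e^{-t_iy_{kj}}$. Since $\sum_ky_{kj}\le1/\alpha$, the total revenue is at least
$$\sum_{i,j}\rho_{ij}\int_0^1e^{-t/\alpha}\,\mathrm dt\ge(1-e^{-1/\alpha})\,\mathrm{OPT}\ge\mathrm{OPT}/3.18.$$
Fix the best outcome of the times and coins. ∎

### 4.4 Fixed prices

**Proof of Theorem 2(e).** We use the vertex-additive thresholds of [GW]. For $a\in\mathbb R^n_+$ and $b\in\mathbb R_+^m$, let
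$$r_{ij}=\max_{p\ge a_i+b_j}(p-a_i-b_j)\Pr[v_{ij}\ge p].$$
These are bounded continuous functions of $(a,b)$. By Brouwer's theorem, we can choose $(a,b)$ so that $a_i=\sum_jr_{ij}$ and $b_j=\sum_ir_{ij}$. Let $p_{ij}$ attain $r_{ij}$, and put $R=\sum_{i,j}r_{ij}$.

Apply Lemma 6 to buyer $i$, with costs $b$ and $\tau=a_i$. Then $r(\tau)=a_i$. Put $M_j=\max(\tau,\max_{k\ne j}w_k)$, which is independent of $w_j$. If $j$ is the favorite, then $Z(\tilde w)\le M_j$, and either $M_j=\tau$ or $w_j\ge M_j$. Hence
$$\mathbb EZ(\tilde w)\le\tau+\sum_j\mathbb E\big[(M_j-\tau)\mathbf 1\{w_j\ge M_j\}\big]\le\tau+r(\tau).$$
Thus $\mathrm{Rev}_i\le b\cdot x_i+3a_i$. Summing over the buyers gives $\mathrm{OPT}\le4R$.

Now post the prices $p_{ij}$. Each buyer takes at most one item, with ties broken toward buying. Let $\mathcal E_{ij}$ be the event that $j$ is available when $i$ arrives, and that $v_{ik}<p_{ik}$ for every other available item $k$.

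This event is independent of $v_{ij}$, and on it $i$ buys $j$ whenever $v_{ij}\ge p_{ij}$. The event holds whenever $i$ buys nothing and $j$ is never sold. Split each payment into $a_i$, $b_j$ and the remainder. The revenue is then at least
$$\sum_{i,j}r_{ij}\big(\Pr[i\text{ buys}]+\Pr[j\text{ is sold}]+\Pr[\mathcal E_{ij}]\big)\ge R.\qquad∎$$
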